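\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title[Parabolic Anderson model on the torus: a short proof]{Parabolic Anderson
model on the torus: a short proof of well-posedness and moment bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
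\subjclass[2020]{Primary 60H15; Secondary 60G60, 58J35}
\keywords{Stochastic heat equation, Dalang's condition, measure-valued initial
data, Brownian bridge, Li--Yau inequality}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of L.~Chen, Ouyang and Vickery on
  existence, uniqueness and moments for the parabolic Anderson model on $\T^d$
  with colored noise and measure-valued initial data. It rests on one
  inequality for the heat semigroup, which has constant one and holds at all
  times. Two-sided heat kernel bounds, comparison with the Riesz kernel and the
  separation of small and large times are not needed. In an appendix we derive
  a similar inequality from a Li--Yau bound, which carries the proof over to
  compact manifolds without an analysis of the cut locus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a new proof of the main theorem of~\cite{COV23}, which concerns
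the \textit{parabolic Anderson model} (PAM) on the flat torus
$\T^d=\R^d/2\pi\Z^d$.

To state it, write $\varphi_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/(2t)}$ for the Gaussian
density. The heat kernel of $\T^d$ is
\begin{equation}\label{E:G}
  G(t,x)=\sum_{j\in\Z^d}\varphi_t(x+2\pi j)
        =\frac{1}{(2\pi)^d}\sum_{j\in\Z^d}e^{-t|j|^2/2}e^{ij\cdot x}.
\end{equation}
We denote by $P_t$ the convolution of a function or a measure with $G(t,\cdot)$,
and use the same symbols in every dimension. Given $\alpha>0$ and $\rho\ge0$, let
$\dot W$ be the centered Gaussian noise with covariance $\delta(t-s)f(x-y)$,
where
\begin{equation}\label{E:f}
  f(x)=\frac{\rho}{(2\pi)^d}+\frac{c}{\Gamma(\alpha)}\int_0^\infty
  t^{\alpha-1}\left(G(t,x)-\frac1{(2\pi)^d}\right)\ud t .
\end{equation}
The normalization is $c=1$ in Section~1 of~\cite{COV23} and $c=2^{-\alpha}$ in
its Section~3; we allow either. For $\lambda\ne0$ and a finite nonnegative
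measure $\mu$ on $\T^d$, the PAM is
\begin{equation}\label{E:PAM}
  \partial_tu=\tfrac12\Delta u+\lambda u\dot W,\qquad u(0,\cdot)=\mu .
\end{equation}
With $J_0(t,x)\coloneqq P_t\mu(x)$, it stands for the It\^o--Walsh equation (see
Definition~\ref{D:Sol})
\begin{equation}\label{E:mild}
  u=J_0+\lambda\,\cI u,\qquad
  \cI u(t,x)\coloneqq\int_0^t\!\int_{\T^d}G(t-s,x-y)\,u(s,y)\,W(\ud s,\ud y).
\end{equation}

\begin{assumption}[Dalang's condition]\label{A:Dalang}
  We have $\alpha\in(0,d/2)$ and $2(\alpha+1)>d$. Thus
  $\theta\coloneqq 1+\alpha-d/2$ lies in $(0,1)$.
\end{assumption}

The theorem involves two series from~\cite{COV23}. For the first, set
\begin{equation}\label{E:k}
  k_1(s)\coloneqq\frac1{(2\pi)^{d/2}}
  \bigg(\rho+\sum_{j\in\Z^d\setminus\{0\}}\frac{e^{-s|j|^2}}{|j|^{2\alpha}}\bigg),
  \qquad k_2(s)\coloneqq C_{d,\alpha}\,s^{\alpha-d/2},
\end{equation}
and $k\coloneqq k_1+k_2+1$. Our proof works for any value of the constant
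$C_{d,\alpha}\ge0$. With $(k*\psi)(t)=\int_0^tk(s)\psi(t-s)\,\ud s$, define
\begin{equation}\label{E:H}
  h_0\coloneqq1,\qquad h_{n+1}\coloneqq k*h_n,\qquad
  H_\beta(t)\coloneqq\sum_{n\ge0}\beta^{2n}h_n(t).
\end{equation}
For the second, write $X=(x,x')$, $Y=(y,y')$, $Z=(z,z')$ for points of
$\T^{2d}$, so that $G(t,X)=G(t,x)G(t,x')$. Put
$\cL_0(t,Z,X)\coloneqq G(t,X-Z)$,
\begin{equation}\label{E:L}
  \cL_{n+1}(t,Z,X)\coloneqq\int_0^t\!\int_{\T^{2d}}
  G(t-s,X-Y)\,f(y-y')\,\cL_n(s,Z,Y)\,\ud Y\,\ud s,
\end{equation}
and $\cK_\lambda\coloneqq\sum_{n\ge0}\lambda^{2n}\cL_n$.

\begin{theorem}[{\cite[Theorem~1.3]{COV23}}]\label{T:Main}
  Under Assumption~\ref{A:Dalang}, equation~\eqref{E:PAM} has a solution $u$,
  unique up to modification, and the following hold.
  \begin{enumerate}
    \item For $t>0$ and $x,x'\in\T^d$,
      \begin{equation}\label{E:TwoPoint}
        \E\big(u(t,x)u(t,x')\big)
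        =\iint_{\T^{2d}}\cK_\lambda(t,Z,X)\,\mu(\ud z)\mu(\ud z').
      \end{equation}
      The term $n=0$ of $\cK_\lambda$ contributes $J_0(t,x)J_0(t,x')$.
    \item For $t>0$, $x\in\T^d$ and $p\ge2$,
      \begin{equation}\label{E:Mom}
        \|u(t,x)\|_p\le\sqrt2\,J_0(t,x)\,H_{4\lambda\sqrt p}(t)^{1/2}.
      \end{equation}
      There is $C=C(d,\alpha,\rho)$ such that, whenever $\lambda^2p\ge1$,
      \begin{equation}\label{E:Rate}
        \|u(t,x)\|_p\le2\,J_0(t,x)
        \exp\Big(C\,|\lambda|^{\frac4{2(1+\alpha)-d}}\,
        p^{\frac2{2(1+\alpha)-d}}\,t\Big).
      \end{equation}
  \end{enumerate}
\end{theorem}

\begin{remark}
  The exponents of $|\lambda|$ and $p$ in~\eqref{E:Rate} appear in~\cite{COV23}
  as $\max(2/\theta,2)$ and $\max(1/\theta,1)$. These agree with ours because
  $\theta<1$. Formula~\eqref{E:TwoPoint} corrects a misprint. Its right side is
  printed in~\cite{COV23} as $J_0J_0+\lambda^{-2}\iint\cK_\lambda$, with a stray
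  time variable. That expression diverges as $\lambda\to0$ if $\mu\neq0$, while
  the left side stays bounded by~\eqref{E:Mom}.
\end{remark}

\begin{remark}
  The difficulty in Theorem~\ref{T:Main} is that the bounds are proportional to
  $J_0(t,x)$, which may be exponentially small as $t\downarrow0$. One must
  therefore integrate $f$ against Brownian bridges, uniformly in their
  endpoints. In~\cite{COV23} this is done by estimating the bridge density
  pointwise. That proof obtains two-sided bounds on $G$ from theta functions.
  For large $t$ it compares the bridge with Brownian motion. For small $t$ it
  compares the bridge with Euclidean bridges by a case analysis, bounds $f$ by
  Riesz kernels, and applies Plancherel's theorem on $\R^d$. We replace all of
  these steps by the inequality
  \[
    P_{t-s}(g\,P_s\nu)\le\big(\sup P_{s(t-s)/t}\,g\big)\,P_t\nu
  \]
  of Lemma~\ref{L:Key}. It comes from an exact identity, so we never divide by a
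  heat kernel. The stochastic part of the proof, for which~\cite{COV23} refers
  to earlier papers, is then short enough to be given in full.
\end{remark}

Several ingredients come from earlier work. The kernels $\cL_n$, the functions
$h_n$ and the use of the Gaussian product formula~\eqref{E:Gauss} belong to the
Euclidean theory of L.~Chen with Dalang~\cite{CD15}, Kim~\cite{CK19} and
Huang~\cite{CH19}. Huang, L\^e and Nualart~\cite{HLN17} treat $\R^d$ by Wiener
chaos and Brownian bridges. As in~\cite{COV23}, we add a constant to $f$ and fold
a time integral at $t/2$. Lifting a periodic problem to the whole space is
classical; Gu and Komorowski~\cite{GK22} use it for the stochastic heat equation
on the circle. Bounding a perturbation series relative to the unperturbed kernel
is standard for Schr\"odinger operators, see~\cite{BHJ08}. The martingale
inequality~\eqref{E:Zakai} goes back to Zakai~\cite{Zak67}.

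Well-posedness and an exponential moment bound have since been proved on compact
manifolds, by H.~Chen and Ouyang~\cite{CO25} in nonpositive curvature and by
H.~Chen, Neel and Ouyang~\cite{CNO26} in general. These proofs also separate
small and large times, and they study how the bridge concentrates near
geodesics. We recover both conclusions from the Li--Yau bound~\cite{LY86} in the
form due to Zhang~\cite{Zha21}. (Li--Yau bounds are combined with bridge
measures, for a different purpose, in~\cite{LYD26}.)

Section~\ref{S:Prelim} proves the semigroup inequality, and
Section~\ref{S:Noise} records elementary bounds on $f$ and $H_\beta$. These are
combined in Section~\ref{S:Kappa}, and Theorem~\ref{T:Main} follows in
Section~\ref{S:Main}. Manifolds are treated in Appendix~\ref{S:Mfd}, on which
nothing else depends.

\section{Preliminary -- an inequality for the heat semigroup}\label{S:Prelim}

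\begin{lemma}\label{L:Key}
  Let $\nu$ be a finite nonnegative measure and $g\ge0$ a Borel function on
  $\T^m$. For $0<s<t$ and $\tau=s(t-s)/t$,
  \[
    P_{t-s}(g\,P_s\nu)\le(\sup P_\tau g)\,P_t\nu .
  \]
\end{lemma}

\begin{proof}
  Extend $g$ and $\nu$ periodically to $\R^m$. By~\eqref{E:G}, $P_t$ then becomes
  convolution with $\varphi_t$ on $\R^m$. Completing the square gives
  \begin{equation}\label{E:Gauss}
    \varphi_{t-s}(x-y)\,\varphi_s(y-z)
    =\varphi_t(x-z)\,\varphi_\tau\big(y-z-\tfrac st(x-z)\big).
  \end{equation}
  Integrating against $g(y)\,\ud y\,\nu(\ud z)$ over $\R^m\times\R^m$, we get
  \[
    P_{t-s}(g\,P_s\nu)(x)=\int_{\R^m}(P_\tau g)\big(z+\tfrac st(x-z)\big)\,
    \varphi_t(x-z)\,\nu(\ud z)\le(\sup P_\tau g)\,P_t\nu(x).\qedhere
  \]
\end{proof}

\section{The colored noise and the function
\texorpdfstring{$H_\beta$}{H}}\label{S:Noise}

The integral in~\eqref{E:f} converges absolutely in $L^1(\T^d)$.
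By~\eqref{E:G}, the coefficient $\int_{\T^d}f(x)e^{-ij\cdot x}\,\ud x$ equals
$\rho$ for $j=0$ and $c\,2^\alpha|j|^{-2\alpha}$ otherwise. In particular, $f$ is
nonnegative definite.

\begin{lemma}\label{L:f}
  We have $P_{2s}f\le k_1(s)$ for all $s>0$, and $f\ge-1$.
\end{lemma}

\begin{proof}
  Bound the Fourier series of $P_{2s}f$ term by term. Since $\alpha<d/2$, this
  gives $P_{2s}f\le2^\alpha(2\pi)^{-d/2}k_1(s)\le k_1(s)$.

  Next put $q=e^{-t/2}$. If $q\le1/3$, then in dimension one~\eqref{E:G} gives
  $2\pi G(t,x)\ge1-2q/(1-q)\ge1-3q\ge0$. Taking the product over the coordinates,
  we find $(2\pi)^dG(t,x)\ge1-3dq$ in dimension $d$. The last bound is trivial if
  $q>1/3$. Hence
  \[
    f\ge-\frac{3d}{(2\pi)^d\,\Gamma(\alpha)}\int_0^\infty t^{\alpha-1}e^{-t/2}\,\ud t
    =-\frac{3d\,2^\alpha}{(2\pi)^d}\ge-\frac{3d}{\pi^d}\ge-1.\qedhere
  \]
\end{proof}

\begin{lemma}\label{L:H}
  Each $h_n$ is nondecreasing. There is $C=C(d,\alpha,\rho)$ such that
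  \[
    H_\beta(t)\le2\exp\big(C(\beta^2+|\beta|^{2/\theta})\,t\big)
    \qquad\text{for all $\beta\ne0$ and $t\ge0$.}
  \]
\end{lemma}

\begin{proof}
  Monotonicity follows from~\eqref{E:H} by induction. On the unit cube centered
  at $j\in\Z^d\setminus\{0\}$ we have $|\xi|\le b|j|$, where $b=1+\sqrt d$. The
  sum in~\eqref{E:k} is therefore at most
  $\int_{\R^d}|\xi/b|^{-2\alpha}e^{-s|\xi/b|^2}\ud\xi=Cs^{\theta-1}$. So
  $k(s)\le C(1+s^{\theta-1})$, and
  \[
    \widehat k(\gamma)\coloneqq\int_0^\infty e^{-\gamma s}k(s)\,\ud s
    \le C(\gamma^{-1}+\gamma^{-\theta}),\qquad\gamma>0 .
  \]
  By induction, $h_n(t)\le e^{\gamma t}\,\widehat k(\gamma)^n$. Choose $\gamma$ to
  be a large multiple of $\beta^2+|\beta|^{2/\theta}$, so that
  $\beta^2\widehat k(\gamma)\le1/2$, and sum over $n$.
\end{proof}

\section{The resolvent kernel \texorpdfstring{$\cK_\lambda$}{K}}\label{S:Kappa}

From now on we view $f$ as the function $f(Y)=f(y-y')$ on $\T^{2d}$, and we set
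$\bar f\coloneqq f+2$. This kernel is nonnegative definite, and $|f|\le\bar f$ by
Lemma~\ref{L:f}. For functions $F$ on $(0,\infty)\times\T^{2d}$ define
\[
  AF(t)\coloneqq\int_0^tP_{t-s}\big(fF(s)\big)\,\ud s,\qquad
  \bar AF(t)\coloneqq\int_0^tP_{t-s}\big(\bar fF(s)\big)\,\ud s .
\]
Wherever $\bar A|F|$ is finite, $AF$ is well defined and $|AF|\le\bar A|F|$. For a
finite nonnegative measure $\nu$ on $\T^{2d}$ put $J_\nu(t)\coloneqq P_t\nu$.
Then~\eqref{E:L} reads $\cL_n(\cdot,Z,\cdot)=A^nJ_{\delta_Z}$.

\begin{proposition}\label{P:A}
  Let $\psi:[0,\infty)\to[0,\infty)$ be nondecreasing, let $F\ge0$ be
  measurable, and let $n\ge0$. Then, pointwise on $(0,\infty)\times\T^{2d}$,
  \begin{align}
    \bar A(\psi J_\nu)&\le4\,(k*\psi)\,J_\nu,\label{E:A1}\\
    \bar A^nJ_\nu&\le4^nh_n\,J_\nu,\label{E:A2}\\
    \bar A^{n+1}F&\le4^nh_n\,\bar AF.\label{E:A3}
  \end{align}
  In particular, $\sum_n\lambda^{2n}|\cL_n|\le H_{2\lambda}\,\cL_0<\infty$, so
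  $\cK_\lambda$ is well defined.
\end{proposition}

\begin{proof}
  On functions of $y-y'$, the operator $P_\tau$ of $\T^{2d}$ acts as the operator
  $P_{2\tau}$ of $\T^d$. Lemma~\ref{L:Key} with $m=2d$ and Lemma~\ref{L:f} thus
  give
  \begin{equation}\label{E:OneStep}
    P_{t-s}(\bar f\,P_s\nu)\le\big(k_1(\tau)+2\big)P_t\nu,\qquad\tau=s(t-s)/t .
  \end{equation}
  The number $\tau$ is unchanged by $s\mapsto t-s$, and $\tau\ge s/2$ for
  $s\le t/2$. As $k_1$ is nonincreasing and $\psi$ is nondecreasing,
  \begin{align*}
    \int_0^t\big(k_1(\tau)+2\big)\psi(s)\,\ud s
    &\le2\int_0^{t/2}\big(k_1(s/2)+2\big)\psi(t-s)\,\ud s\\
    &=4\int_0^{t/4}k_1(r)\psi(t-2r)\,\ud r+4\int_0^{t/2}\psi(t-s)\,\ud s\\
    &\le4\,(k*\psi)(t).
  \end{align*}
  This proves~\eqref{E:A1}, and~\eqref{E:A2} follows by induction with
  $\psi=h_n$. Finally, Tonelli's theorem and induction on $n$ show that
  \[
    \bar A^{n+1}F(t,X)=\int_0^t\!\int_{\T^{2d}}
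    (\bar A^nJ_{\delta_Y})(t-s,X)\,\bar f(Y)\,F(s,Y)\,\ud Y\,\ud s .
  \]
  By~\eqref{E:A2}, the first factor is at most $4^nh_n(t)\,G(t-s,X-Y)$. This
  gives~\eqref{E:A3}.
\end{proof}

\section{Proof of Theorem~\ref{T:Main}}\label{S:Main}

We use the augmented filtration of the noise. A \textit{random field} is an
adapted, jointly measurable process indexed by $(0,\infty)\times\T^d$. We write
$(u\otimes v)(t,X)=u(t,x)v(t,x')$.

\begin{definition}\label{D:Sol}
  A random field $v$ is \textit{admissible} if, for every $(t,x)$,
  \begin{equation}\label{E:Adm}
    \E\int_0^t\ud s\int_{\T^{2d}}
    G(t-s,x-y)\,G(t-s,x-y')\,v(s,y)\,v(s,y')\,f(Y)\,\ud Y
  \end{equation}
  converges absolutely. A \textit{solution} of~\eqref{E:PAM} is an admissible
  field that satisfies~\eqref{E:mild} almost surely at each $(t,x)$.
\end{definition}

This is \cite[Definition~5.1]{COV23}, with the absolute convergence required by
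Walsh's integral made explicit. Admissibility is equivalent to
\begin{equation}\label{E:Adm2}
  \bar A\big(\E|v\otimes v|\big)(t,x,x)<\infty\qquad\text{for all $(t,x)$.}
\end{equation}
One direction follows from $|f|\le\bar f$. For the other, Fatou's lemma
in~\eqref{E:f} shows that $f(Y)\to\infty$ at the diagonal, as $\alpha<d/2$. So
$\T^d$ has a finite partition $Q_1,\dots,Q_\ell$ with $f\ge1$ on each
$Q_i\times Q_i$. For $g\ge0$ we then have
$(\int g)^2\le\ell\sum_i(\int_{Q_i}g)^2\le\ell\int(g\otimes g)|f|$, which controls
the constant added to $f$.

We recall the basic properties of the stochastic integral~\cite[Chapter~2]{Wal86},
for the dominating measure $\bar f(Y)\,\ud Y\ud s$. If $v$ is admissible, then
$\cI v(t,x)$ is the terminal value of a continuous square-integrable martingale
$(M_r)_{r\le t}$ with $M_0=0$ and $\langle M\rangle_r=\int_0^ra_s\,\ud s$, where
$a_s$ is the inner integral in~\eqref{E:Adm}. A stochastic integral depending
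measurably on a parameter has a jointly measurable version~\cite{SY78}, so we may
take $\cI v$ to be a random field.

\begin{lemma}\label{L:I}
  Let $p\ge2$ and let $\psi:[0,\infty)\to[0,\infty)$ be nondecreasing. If a
  random field satisfies $\|v(t,x)\|_p^2\le\psi(t)J_0(t,x)^2$ for all $(t,x)$,
  then it is admissible and
  \[
    \|\cI v(t,x)\|_p^2\le4p\,(k*\psi)(t)\,J_0(t,x)^2 .
  \]
\end{lemma}

\begin{proof}
  By H\"older's inequality,
  $\E|v\otimes v|\le\|v\otimes v\|_{p/2}\le\psi J_{\mu\otimes\mu}$. So~\eqref{E:A1}
  gives~\eqref{E:Adm2} and, with Minkowski's inequality,
  \[
    \int_0^t\|a_s\|_{p/2}\,\ud s\le\bar A(\psi J_{\mu\otimes\mu})(t,x,x)
    \le4\,(k*\psi)(t)\,J_0(t,x)^2 .
  \]
  It remains to show that
  \begin{equation}\label{E:Zakai}
    \|M_t\|_p^2\le(p-1)\int_0^t\|a_s\|_{p/2}\,\ud s .
  \end{equation}
  By stopping and Fatou's lemma, we may assume that $M$ is bounded. It\^o's
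  formula and H\"older's inequality show that $m(r)=\varepsilon+\E|M_r|^p$ is
  absolutely continuous, with $m'\le\frac12p(p-1)\,m^{1-2/p}\|a_r\|_{p/2}$. That
  is, $(m^{2/p})'\le(p-1)\|a_r\|_{p/2}$. Integrate and let
  $\varepsilon\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
  \textbf{Step 1. Existence and moment bounds.} Let $u_0=J_0$ and
  $u_{n+1}=\cI u_n$. By Lemma~\ref{L:I} and induction, these fields are
  admissible and $\|u_n\|_p^2\le(4p)^nh_nJ_0^2$ for every $p\ge2$. The
  Cauchy--Schwarz inequality gives, for $N\ge0$,
  \begin{equation}\label{E:Tail}
    \sum_{n\ge N}\|\lambda^nu_n\|_p
    \le J_0\sum_{n\ge N}2^{-n}\big[(16p\lambda^2)^nh_n\big]^{1/2}
    \le2^{-N}\sqrt{4/3}\;J_0\,H_{4\lambda\sqrt p}^{1/2}.
  \end{equation}
  Hence $u\coloneqq\sum_{n\ge0}\lambda^nu_n$ converges almost surely and in $L^p$
  at each $(t,x)$. Setting $u=0$ where the series diverges makes it a random
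  field. The case $N=0$ of~\eqref{E:Tail} gives~\eqref{E:Mom}, so $u$ is
  admissible by Lemma~\ref{L:I}. Lemma~\ref{L:H} then gives~\eqref{E:Rate},
  because $\lambda^2p\le(\lambda^2p)^{1/\theta}$ when $\lambda^2p\ge1$.

  With $r_N=u-\sum_{n<N}\lambda^nu_n$, we have
  \[
    u-J_0-\lambda\,\cI u=r_{N+1}-\lambda\,\cI r_N .
  \]
  At each $(t,x)$ the right side is $O(2^{-N})$ in $L^2$, by~\eqref{E:Tail} and
  Lemma~\ref{L:I}. So $u$ is a solution.

  \medskip\noindent
  \textbf{Step 2. Two-point function and uniqueness.} Let $u$ and $v$ be any two
  solutions, and put $R=\E(u\otimes v)$. Since $\bar f$ is nonnegative definite,
  the Cauchy--Schwarz inequality and~\eqref{E:Adm2} give
  \[
    \bar A\big(\E|u\otimes v|\big)(t,x,x')^2\le
    \bar A\big(\E|u\otimes u|\big)(t,x,x)\;
    \bar A\big(\E|v\otimes v|\big)(t,x',x')<\infty .
  \]
  The It\^o isometry and Fubini's theorem therefore yield
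  $R=J_{\mu\otimes\mu}+\lambda^2AR$. Iterating this identity and
  using~\eqref{E:A3}, we obtain
  \[
    \Big|R-\sum_{n=0}^N\lambda^{2n}A^nJ_{\mu\otimes\mu}\Big|
    \le\lambda^{2N+2}\,\bar A^{N+1}|R|
    \le\lambda^2\,(2\lambda)^{2N}h_N\,\bar A|R| .
  \]
  The right side tends to zero pointwise, because $\bar A|R|$ and $H_{2\lambda}$
  are finite. By~\eqref{E:A2} and Fubini's theorem, it follows that
  \[
    \E\big(u(t,x)v(t,x')\big)=\sum_{n\ge0}\lambda^{2n}A^nJ_{\mu\otimes\mu}(t,X)
    =\iint_{\T^{2d}}\cK_\lambda(t,Z,X)\,\mu(\ud z)\mu(\ud z').
  \]
  For $v=u$ this is~\eqref{E:TwoPoint}. The right side is the same for the pairs
  $(u,u)$, $(u,v)$ and $(v,v)$, so $\E\,|u(t,x)-v(t,x)|^2=0$.
\end{proof}

\appendix

\section{Compact manifolds}\label{S:Mfd}

Manifolds here are compact, connected and without boundary, and
$P_t=e^{t\Delta/2}$ has kernel $G(t,x,y)$. By \cite[Theorem~1.1]{Zha21}, each
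such manifold has a constant $L$ for which every positive solution $w$ of the
heat equation on $(0,\infty)$ satisfies $\Delta\log w(t)\ge-L/t$ for $0<t\le1$.
Shifting time, we get
\begin{equation}\label{E:LY}
  \Delta\log w(t)\ge-L/(t\wedge1)\qquad\text{for all $t>0$.}
\end{equation}
This provides a substitute for Lemma~\ref{L:Key}.

\begin{lemma}\label{L:KeyM}
  Let $\nu$ be a finite nonnegative measure and $g\ge0$ a Borel function on the
  manifold. For $0<s<t$, $\tau=s(t-s)/t$ and $r=\tau\wedge1$,
  \[
    P_{t-s}(g\,P_s\nu)\le e^L\,(\sup P_rg)\,P_t\nu .
  \]
\end{lemma}

\begin{proof}
  We may assume $\nu\ne0$. Fix $x$ and let $q(y)=G(t-s,x,y)\,P_s\nu(y)$, so that
  $\int q=P_t\nu(x)$. Both $s$ and $t-s$ are at least $r$. Applying~\eqref{E:LY}
  to the two factors of $q$ gives
  \[
    \Delta q\ge q\,\Delta\log q\ge-2Lq/r .
  \]
  Hence $a\mapsto e^{La/r}P_aq$ is nondecreasing, and $q\le e^LP_rq$. By the
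  symmetry of $P_r$, we conclude that
  $\int gq\le e^L\int q\,P_rg\le e^L(\sup P_rg)\,P_t\nu(x)$.
\end{proof}

\begin{theorem}
  Let $S$ be a $d$-dimensional manifold as above, with volume $|S|$. Define
  $f(y,y')$ by~\eqref{E:f}, with $G(t,y,y')$ and $|S|$ in place of $G(t,x)$ and
  $(2\pi)^d$. Under Assumption~\ref{A:Dalang}, the PAM on $S$ has a unique
  solution for every finite nonnegative measure $\mu$. It
  satisfies~\eqref{E:TwoPoint} and~\eqref{E:Rate}, with $C=C(S,\alpha,\rho)$.
\end{theorem}

\begin{proof}
  We use the standard bounds $G(t,y,y')\le Ct^{-d/2}$ and
  $G(t,y,y)\ge t^{-d/2}/C$ for $t\le1$, and $\big|G-|S|^{-1}\big|\le Ce^{-t/C}$
  for $t\ge1$. They show that $f\ge-b$ for some $b\ge0$, and that $f\to\infty$ at
  the diagonal. The eigenfunction expansion shows that $f$ is nonnegative
  definite. Put $\bar f=f+2b\ge|f|$.

  The operator $P_r$ of $S\times S$ maps $G(t,\cdot,\cdot)$ to
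  $G(t+2r,\cdot,\cdot)$. Therefore
  \[
    P_r\bar f\le C+C\int_0^\infty t^{\alpha-1}(t+2r)^{-d/2}\,\ud t
    \le C(1+r^{\theta-1}).
  \]
  By Lemma~\ref{L:KeyM} on $S\times S$, inequality~\eqref{E:OneStep} holds once we
  redefine $k_1(s)=C(1+s^{\theta-1})$ with $C$ large. This $k_1$ is nonincreasing,
  and Lemma~\ref{L:H} remains valid for it. The rest of Sections~\ref{S:Kappa}
  and~\ref{S:Main} uses nothing else about the space, and applies unchanged.
\end{proof}

\begin{thebibliography}{CNO26}

\bibitem[BHJ08]{BHJ08}
K.~Bogdan, W.~Hansen and T.~Jakubowski,
\emph{Time-dependent Schr\"odinger perturbations of transition densities},
Studia Math. \textbf{189} (2008), 235--254.

\bibitem[CNO26]{CNO26}
H.~Chen, R.~Neel and C.~Ouyang,
\emph{Sharp Riemannian heat kernel estimates on the cut locus and the parabolic
Anderson model}, arXiv:2603.26936 (2026).

\bibitem[CO25]{CO25}
H.~Chen and C.~Ouyang,
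\emph{Global geometry within an SPDE well-posedness problem},
arXiv:2502.04572 (2025).

\bibitem[CD15]{CD15}
L.~Chen and R.~C.~Dalang,
\emph{Moments and growth indices for the nonlinear stochastic heat equation with
rough initial conditions}, Ann. Probab. \textbf{43} (2015), 3006--3051.

\bibitem[CH19]{CH19}
L.~Chen and J.~Huang,
\emph{Comparison principle for stochastic heat equation on $\R^d$},
Ann. Probab. \textbf{47} (2019), 989--1035.

\bibitem[CK19]{CK19}
L.~Chen and K.~Kim,
\emph{Nonlinear stochastic heat equation driven by spatially colored noise:
moments and intermittency}, Acta Math. Sci. Ser. B \textbf{39} (2019), 645--668.

\bibitem[COV23]{COV23}
L.~Chen, C.~Ouyang and W.~Vickery,
\emph{Parabolic Anderson model with colored noise on torus},
arXiv:2308.10802 (2023).

\bibitem[GK22]{GK22}
Y.~Gu and T.~Komorowski,
\emph{Fluctuations of the winding number of a directed polymer on a cylinder},
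arXiv:2207.14091 (2022).

\bibitem[HLN17]{HLN17}
J.~Huang, K.~L\^e and D.~Nualart,
\emph{Large time asymptotics for the parabolic Anderson model driven by
spatially correlated noise}, Ann. Inst. Henri Poincar\'e Probab. Stat.
\textbf{53} (2017), 1305--1340.

\bibitem[LY86]{LY86}
P.~Li and S.-T.~Yau,
\emph{On the parabolic kernel of the Schr\"odinger operator},
Acta Math. \textbf{156} (1986), 153--201.

\bibitem[LYD26]{LYD26}
\emph{Li--Yau inequalities on Dirichlet spaces}, preprint,
arXiv:2612.09973 (2026).

\bibitem[SY78]{SY78}
C.~Stricker and M.~Yor,
\emph{Calcul stochastique d\'ependant d'un param\`etre},
Z. Wahrsch. Verw. Gebiete \textbf{45} (1978), 109--133.

\bibitem[Wal86]{Wal86}
J.~B.~Walsh,
\emph{An introduction to stochastic partial differential equations},
Lecture Notes in Math. \textbf{1180}, Springer, 1986, 265--439.

\bibitem[Zak67]{Zak67}
M.~Zakai,
\emph{Some moment inequalities for stochastic integrals and for solutions of
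stochastic differential equations}, Israel J. Math. \textbf{5} (1967), 170--176.

\bibitem[Zha21]{Zha21}
Q.~S.~Zhang,
\emph{A sharp Li--Yau gradient bound on compact manifolds},
arXiv:2110.08933 (2021).

\end{thebibliography}

\end{document}
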